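\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of $(L^2,L^\gamma\cap H_0^1)$-continuity]
{A short proof of $(L^2,L^\gamma\cap H_0^1)$-continuity for
reaction-diffusion equations in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smoothing property; truncation; universal bound; global attractor.}

\begin{abstract}
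Cui, Kloeden and Zhao proved that the weak solutions of a reaction-diffusion
equation with a nonlinearity of any order $p>2$ and a forcing in $L^2$ are
H\"older continuous functions of their $L^2$ initial data, in the norms of
$H_0^1$ and of every $L^\gamma$, $2\leq\gamma<\infty$, with constants
independent of the space dimension. We derive their estimates from one
truncation inequality, without induction and without decomposing the
nonlinearity. Applied to two solutions, the inequality bounds their difference
in $L^\infty$. Applied to one solution and the zero function, it bounds that
solution in $L^{2p-2}$ in space and time. The resulting estimates have smaller
time weights than the original ones, and their constants are explicit and
independent of the size of the initial data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A parabolic equation is expected to turn closeness of initial data in a weak
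norm into closeness of solutions in a strong norm. A quantitative statement of
this kind carries the compactness, attraction and dimension properties of a
global attractor from the first norm to the second. We study this question for
\begin{equation}\label{eq}
 \partial_t u+\lambda u-\Delta u+f(u)=g(x),\qquad
 u|_{\partial D}=0,\qquad u(0)=u_0,
\end{equation}
where $D\subset\R^N$ is bounded, $u_0,g\in L^2(D)$, and $f(s)$ behaves like
$|s|^{p-2}s$ for large $|s|$. Neither $p>2$ nor $N\geq1$ is restricted. Thus the
solutions need not be bounded, and Sobolev embeddings do not control $f(u)$.

Robinson \cite[p.~227]{Rob} pointed out the difficulty of proving continuity in
$H_0^1$ in this generality. In 2008, Trujillo \& Wang \cite{TW} proved it for
data in $H_0^1\cap L^p$, by differentiating the equation in time and
interpolating with an $H^2$ bound. Cao, Sun \& Yang \cite{CSY} and Zhu \& Zhou
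\cite{ZZ} used instead an induction on Lebesgue exponents, for $N\geq3$.

In 2019, Cui, Kloeden \& Zhao \cite[Theorems 3.4 and 3.6]{CKZ} showed for all
$N\geq1$ that the difference $w$ of two solutions satisfies
\begin{equation}\label{ckz}
 \|w(t)\|_{L^\gamma}^\gamma\leq C_{\gamma,t}\|w(0)\|_{L^2}^2,\qquad
 \|\nabla w(t)\|_{L^2}^2\leq C_{R,t}\|w(0)\|_{L^2}^{\frac2{p-1}}
 +C_t\|w(0)\|_{L^2}^2 .
\end{equation}
Here $\gamma\geq2$ is arbitrary, $R$ bounds the $L^2$ norms of the data, and the
constants do not depend on $N$. The first estimate comes with explicit time
weights and an integrated counterpart. Their proof uses a decomposition of $f$,
a simultaneous induction on two families of weighted inequalities, and separate
a priori estimates for the individual solutions.

Other methods give parts of \eqref{ckz}. One can dominate $|w|$ by a linear heat
flow, as Rodr\'iguez-Bernal \& Vidal-L\'opez do in \cite{RV}, or use the
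regularisation theory of nonlinear semigroups, for which see Coulhon \& Hauer
\cite{CH}. This gives continuity in $L^\gamma$, even in $L^\infty$, but with
constants and time weights that depend on $N$, and the gradient requires a
further argument. The $L^2$ to $H^2$ smoothing of solutions is known even for
systems, by the work of Kostianko, Sun \& Zelik \cite{KSZ}. Interpolation with
an $H^2$ bound gives the H\"older exponent $1/2$ in $H_0^1$, which reaches the
exponent $1/(p-1)$ of \eqref{ckz} only when $p\geq3$.

In this paper both theorems of \cite{CKZ} are obtained from a single
inequality, Lemma~\ref{key}. It compares two solutions with \emph{different}
forcings $g_1$ and $g_2$: the part of $|u_1-u_2|$ above a level
$m(t)=Ct^{-1/(p-2)}$ is controlled by $g_1-g_2$, whatever the initial data. If
$g_1=g_2$, then $|w|\leq m$, and all the $L^\gamma$ estimates follow at once
from the $L^2$ estimate. If $u_2=0$, which is a solution with forcing $f(0)$, we
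get the only bound on individual solutions that the $H_0^1$ estimate needs.
Beyond the standard theory of weak solutions recalled in
Section~\ref{settings}, no result on \eqref{eq} is used in the proof, nor is any
Sobolev inequality, heat kernel bound or elliptic regularity theorem.

The ingredients are classical. The level $m$ is the usual spatially constant
supersolution for the heat equation with absorption; see Brezis \& Friedman
\cite{BF}. The truncation is Stampacchia's method, and the test function
$(u-M)_+^{p-1}$ with a constant level $M$ was applied to reaction-diffusion
equations by Zhong, Yang \& Sun \cite{ZYS}. Bounding an absorption term in the
Lebesgue space of the forcing goes back to Brezis \& Strauss \cite{BS}. The use
of H\"older's inequality in \eqref{holder} is taken from \cite{CKZ}. Our
contribution is the observation that one truncation at a moving level, applied
to a difference of solutions, replaces both the induction and the a priori
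estimates.

\section{The equation and a truncation estimate}

\subsection{Settings}\label{settings}

The hypotheses are those of \cite{CKZ}. Let $D\subset\R^N$, $N\geq1$, be a
bounded smooth domain, let $\lambda>0$ and $g\in L^2(D)$, and let $f\in C^1(\R)$
satisfy
\begin{gather}
 f'(s)\geq\kappa|s|^{p-2}-l,\label{f1}\\
 f(s)s\geq\alpha|s|^p-\beta,\label{f2}\\
 |f(s)|\leq\sigma|s|^{p-1}+\sigma,\label{f3}
\end{gather}
with $p>2$ and $\kappa,l,\alpha,\beta,\sigma>0$. We write $\|\cdot\|_\gamma$ for
the norm of $L^\gamma=L^\gamma(D)$, and put $\|\cdot\|=\|\cdot\|_2$,
$r_+=\max\{r,0\}$ and
\[
 q=2p-2 .
\]

A weak solution of \eqref{eq} is a function $u\in C([0,\infty);L^2)$ with
$u(0)=u_0$ which belongs to $L^2(0,T;H_0^1)\cap L^p(0,T;L^p)$ for all $T>0$ and
satisfies the equation in the dual of $H_0^1\cap L^p$, in the sense of
distributions in time. We use two textbook facts \cite{CV,Rob}. Every
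$u_0\in L^2$ gives a unique weak solution. If $w$ is a difference of weak
solutions, then $\|w\|^2$ is absolutely continuous on each $[0,T]$, with
derivative $2\langle\partial_tw,w\rangle$.

Set
\[
 F(s)=f(s)+\lambda s,\qquad \mu=\max\{2(l-\lambda),1\},
\]
and fix any number $a$ with $0<a\leq 2^{1-p}\kappa/(p-1)$. By \eqref{f1},
$F'(s)\geq\kappa|s|^{p-2}-\mu/2$. Among intervals of length $d$, the one centred
at $0$ gives the smallest integral of $|s|^{p-2}$, namely
$2^{2-p}d^{p-1}/(p-1)$. Hence, for all $s_1,s_2\in\R$,
\begin{equation}\label{mono}
 \big(F(s_1)-F(s_2)\big)\sgn(s_1-s_2)
 \geq 2a|s_1-s_2|^{p-1}-\frac\mu2|s_1-s_2| .
\end{equation}

\subsection{Estimates above a moving level}

For $T>0$ define
\begin{equation}\label{level}
 M_T=\frac1a\Big(\frac{\mu T}2+\frac1{p-2}\Big),\qquad
 m(t)=\Big(\frac{M_T}t\Big)^{\frac1{p-2}},\quad 0<t\leq T.
\end{equation}

\begin{lemma}[Truncation estimate]\label{key}
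Assume \eqref{f1}--\eqref{f3}. Let $u_1,u_2$ be weak solutions of \eqref{eq}
with forcings $g_1,g_2\in L^2$ and arbitrary initial data in $L^2$. Then
$v=(|u_1-u_2|-m)_+$ satisfies
\[
 \frac2p\|v(t)\|_p^p+a\int_0^t\|v(s)\|_q^q\dd s\leq\frac ta\|g_1-g_2\|^2,
 \qquad 0<t\leq T.
\]
\end{lemma}

\begin{remark}
Two cases will be used. If $g_1=g_2$, then $v=0$, that is,
\begin{equation}\label{sup}
 t\,\|u_1(t)-u_2(t)\|_\infty^{p-2}\leq M_T,\qquad 0<t\leq T.
\end{equation}
If we take $u_2=0$ and $g_2=f(0)$, we find that every weak solution $u$ of
\eqref{eq} satisfies
\begin{equation}\label{single}
 \int_0^T\big\|(|u(s)|-m(s))_+\big\|_q^q\dd s\leq\frac T{a^2}\|g-f(0)\|^2 .
\end{equation}
\end{remark}

\begin{proof}[Proof of Lemma \ref{key}]
Put $w=u_1-u_2$, $h=F(u_1)-F(u_2)$ and $G=g_1-g_2$, so that
$\partial_tw-\Delta w=G-h$. At a point $(s,x)\in(0,T]\times D$ where $|w|>m$,
the definition \eqref{level} gives
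\[
 a|w|^{p-1}\geq\frac{aM_T}s|w|\geq\frac\mu2|w|+\frac m{(p-2)s}
 =\frac\mu2|w|-m' .
\]
Together with \eqref{mono}, this shows that
\begin{equation}\label{point}
 h\sgn w+m'\geq a|w|^{p-1}\qquad\text{wherever }|w|>m.
\end{equation}

For $n\geq1$ let
\[
 \phi(r)=\min\{r_+^{p-1},n\},\qquad \Phi(r)=\int_0^r\phi(\rho)\dd\rho,\qquad
 \psi=\phi(|w|-m)\sgn w .
\]
We test the equation for $w$ with $\psi$ and drop the diffusion term. For
$0<\tau<t\leq T$ this gives
\begin{equation}\label{test}
 \Big[\int_D\Phi(|w|-m)\dd x\Big]_{s=\tau}^{s=t}
 \leq\int_\tau^t\!\!\int_D\big(G\psi-h\psi-m'|\psi|\big)\dd x\dd s;
\end{equation}
the justification for weak solutions is given in the last paragraph of the
proof. Now $\psi$ vanishes unless $|w|>m$, and $|\psi|\leq|w|^{p-1}$. So by
\eqref{point} the integrand on the right is at most
\[
 G\psi-a\psi^2\leq\frac{G^2}{2a}-\frac a2\psi^2 .
\]
Since $\Phi(|w|-m)\leq n(|w|-m)_+\leq nw^2/m$, we obtain
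\[
 \int_D\Phi(v(t))\dd x+\frac a2\int_\tau^t\|\phi(v)\|^2\dd s
 \leq\frac t{2a}\|G\|^2+\frac{n\|w(\tau)\|^2}{m(\tau)} .
\]
The last term tends to $0$ as $\tau\to0$, because $m(\tau)\to\infty$. Letting
first $\tau\to0$ and then $n\to\infty$ gives the lemma by monotone convergence.

It remains to justify \eqref{test}. Let $w_\varepsilon$ and $h_\varepsilon$ be
the mollifications of $w$ and $h$ in time, with $\varepsilon<\tau$, and let
$\psi_\varepsilon=\phi(|w_\varepsilon|-m)\sgn w_\varepsilon$. Then
$w_\varepsilon\in C^1([\tau,t];H_0^1)$ and
$\partial_tw_\varepsilon-\Delta w_\varepsilon=G-h_\varepsilon$. At each time,
$\psi_\varepsilon$ is a bounded nondecreasing Lipschitz function of
$w_\varepsilon$ that vanishes at $0$. Hence
$\psi_\varepsilon\in H_0^1\cap L^\infty$ is an admissible test function and
$\nabla w_\varepsilon\cdot\nabla\psi_\varepsilon\geq0$. As
\[
 \partial_t\Phi(|w_\varepsilon|-m)
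 =\psi_\varepsilon\,\partial_tw_\varepsilon-m'|\psi_\varepsilon|,
\]
inequality \eqref{test} holds for $w_\varepsilon,h_\varepsilon,\psi_\varepsilon$.
When $\varepsilon\to0$ we have $w_\varepsilon\to w$ and
$\psi_\varepsilon\to\psi$ in $C([\tau,t];L^2)$, with $|\psi_\varepsilon|\leq n$.
Also $h_\varepsilon\to h$ in $L^1((\tau,t)\times D)$, since $h$ is integrable by
\eqref{f3}. Therefore each term of \eqref{test} passes to the limit.
\end{proof}

\section{\texorpdfstring{$(L^2,L^\gamma\cap H_0^1)$}{Strong}-continuity in
initial data}

From now on $u_1,u_2$ are weak solutions of \eqref{eq} with the same forcing $g$
and arbitrary initial data in $L^2$. We keep the notation $w=u_1-u_2$ and
$h=F(u_1)-F(u_2)$, and write $w_0=w(0)$. Thus
\begin{equation}\label{diff}
 \partial_tw-\Delta w=-h .
\end{equation}
As in \cite{CKZ}, $(L^2,Y)$-continuity means that for each $t>0$ the difference
$w(t)$ lies in $Y$, and tends to $0$ in $Y$ when $u_1(0)\to u_2(0)$ in $L^2$.

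\subsection{\texorpdfstring{$(L^2,L^\gamma)$}{Lebesgue}-continuity}

\begin{theorem}[$(L^2,L^\gamma)$-continuity]\label{thm1}
Assume \eqref{f1}--\eqref{f3}. Let $2\leq\gamma<\infty$, and write
$\gamma=2+k(p-2)$ with real $k\geq0$. Then for $0<t\leq T$
\begin{equation}\label{main1}
 t^k\|w(t)\|_\gamma^\gamma
 +4a\int_0^ts^k\|w(s)\|_{\gamma+p-2}^{\gamma+p-2}\dd s
 \leq M_T^k\,e^{\mu t}\|w_0\|^2 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.4 of \cite{CKZ} states that, for integers $k\geq1$ and $0<t\leq T$,
\[
 t\big\|t^{b_k}w(t)\big\|_{pa_k}^{pa_k}\leq C_T^{(k)}\|w_0\|^2,\qquad
 \int_0^T\big\|s^{b_{k+1}}w(s)\big\|_{pa_{k+1}}^{pa_{k+1}}\dd s
 \leq C_T^{(k)}\|w_0\|^2 .
\]
The exponents are defined there by a recursion whose solution is
$pa_k=2+k(p-2)$ and $pa_kb_k=p+2k-2$. The two time weights are therefore
$t^{p+2k-1}$ and $s^{p+2k}$, and both inequalities follow from \eqref{main1}
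with
\[
 C_T^{(k)}=T^{p+k-1}\Big(1+\frac T{4a}\Big)M_T^k\,e^{\mu T}.
\]
The dependence of $C_T^{(k)}$ on the parameters $\mu,\alpha_1,p$ asserted in
\cite{CKZ} is recovered too, because one may choose $a=\alpha_1$. Indeed, in
that paper $\alpha\leq\kappa/(p-1)$, and $\alpha_1>0$ satisfies
$\frac\alpha2(|r|^{p-2}r-|s|^{p-2}s)(r-s)\geq\alpha_1|r-s|^p$ for all $r,s$.
Taking $r=-s=1$ shows that $\alpha_1\leq2^{1-p}\kappa/(p-1)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
Testing \eqref{diff} with $w$ and using \eqref{mono}, we get
$\frac{\rm d}{{\rm d}t}\|w\|^2+4a\|w\|_p^p\leq\mu\|w\|^2$. Gronwall's lemma
gives the case $k=0$:
\begin{equation}\label{L2}
 \|w(t)\|^2+4a\int_0^t\|w(s)\|_p^p\dd s\leq e^{\mu t}\|w_0\|^2 .
\end{equation}
By \eqref{sup}, $s^k|w(s)|^{\gamma-2}\leq M_T^k$ a.e.\ in $D$ for every
$s\in(0,T]$. So the left side of \eqref{main1} is at most $M_T^k$ times the left
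side of \eqref{L2}.
\end{proof}

\subsection{\texorpdfstring{$(L^2,H_0^1)$}{Sobolev}-continuity}

For the gradient estimate, \cite{CKZ} assumes in addition that for some $c>0$
\begin{equation}\label{f4}
 |f(s_1)-f(s_2)|\leq c|s_1-s_2|\big(1+|s_1|^{p-2}+|s_2|^{p-2}\big),
 \qquad s_1,s_2\in\R.
\end{equation}

\begin{theorem}[$(L^2,H_0^1)$-continuity]\label{thm2}
Assume \eqref{f1}--\eqref{f3} and \eqref{f4}. Then for every $T>0$ we have
$w(T)\in H_0^1$ and
\begin{equation}\label{main2}
 \|\nabla w(T)\|^2\leq
 9(c+\lambda)^2K_T^{2p-4}\Big(\frac{M_Te^{\mu T}}{2aT}\Big)^{\frac1{p-1}}
 \|w_0\|^{\frac2{p-1}}+\frac{e^{\mu T}}T\|w_0\|^2,
\end{equation}
where
\[
 K_T=\big(1+m(T/2)\big)\big(T|D|\big)^{1/q}
 +\Big(\frac T{a^2}\|g-f(0)\|^2\Big)^{1/q}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.6]{CKZ}, which is the second estimate in
\eqref{ckz}. The constants in \eqref{main2} involve neither the dimension $N$
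nor a bound $R$ on the initial data.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Q=(T/2,T)\times D$. On $Q$ we have $|u_j|\leq m(T/2)+(|u_j|-m)_+$. Hence,
by \eqref{single}, each of the functions $1$, $u_1$, $u_2$ has norm at most
$K_T$ in $L^q(Q)$. Since $\frac1q+\frac{p-2}q=\frac12$, condition \eqref{f4} and
H\"older's inequality give
\begin{equation}\label{holder}
 \|h\|_{L^2(Q)}\leq3(c+\lambda)K_T^{p-2}\|w\|_{L^q(Q)} .
\end{equation}
By \eqref{main1} with $k=1$ and $t=T$,
\begin{equation}\label{wq}
 \|w\|_{L^q(Q)}^q\leq\frac{M_Te^{\mu T}}{2aT}\|w_0\|^2 .
\end{equation}

What is left is the usual smoothing estimate for the linear heat equation. As
$h\in L^2(Q)$, equation \eqref{diff} holds in $L^2(T/2,T;H^{-1})$. Expand $w$
and $h$ in an $L^2$-orthonormal basis of Dirichlet eigenfunctions of $-\Delta$,
with eigenvalues $\nu_i>0$. The coefficients satisfy
\[
 \hat w_i(T)=e^{-\nu_iT/2}\hat w_i(T/2)
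 -\int_{T/2}^Te^{-\nu_i(T-s)}\hat h_i(s)\dd s ,
\]
so, by the Cauchy--Schwarz inequality,
\[
 \nu_i\hat w_i(T)^2\leq2\nu_ie^{-\nu_iT}\hat w_i(T/2)^2
 +\int_{T/2}^T\hat h_i(s)^2\dd s .
\]
We use $2\nu_ie^{-\nu_iT}\leq1/T$ and sum over $i$. This shows that
$w(T)\in H_0^1$ and
\begin{equation}\label{heat}
 \|\nabla w(T)\|^2\leq\frac1T\|w(T/2)\|^2+\|h\|_{L^2(Q)}^2 .
\end{equation}
Inserting \eqref{L2}, \eqref{holder} and \eqref{wq}, and noting that
$2/q=1/(p-1)$, we obtain \eqref{main2}.
\end{proof}

\begin{remark}
Condition \eqref{f4} is needed only for the rate. By \eqref{f3}, the
superposition operator $u\mapsto F(u)$ is continuous from $L^q(Q)$ to $L^2(Q)$.
So \eqref{single}, \eqref{L2}, \eqref{wq} and \eqref{heat} give
$(L^2,H_0^1)$-continuity under \eqref{f1}--\eqref{f3} alone.
\end{remark}

\section{Consequences for the global attractor}

We close by recalling how the estimates are applied in \cite[Section 4]{CKZ}.
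The solution semigroup $S(t)$ of \eqref{eq} has a global attractor $\A$ in
$L^2$; see \cite{CV,Rob}. This is a nonempty compact set such that $S(t)\A=\A$
for $t\geq0$, and $\dist_{L^2}(S(t)B,\A)\to0$ as $t\to\infty$ for every bounded
$B\subset L^2$. Here $\dist_Y$ is the Hausdorff semi-distance in the norm of
$Y$. We write $\dim_F(\,\cdot\,;Y)$ for the fractal dimension in that norm.

\begin{corollary}[\cite{CKZ}]
Assume \eqref{f1}--\eqref{f3}. Let $(Y,\delta)=(L^\gamma,2/\gamma)$ with
$2\leq\gamma<\infty$, or assume also \eqref{f4} and let
$(Y,\delta)=(H_0^1,1/(p-1))$. Then
\begin{itemize}
\item[(i)] $\dist_Y(S(t)B,\A)\to0$ as $t\to\infty$ for every bounded
$B\subset L^2$;
\item[(ii)] for every $z_0\in\A$ the set $\A-z_0$ is compact in $Y$, and
\[
 \dim_F(\A-z_0;Y)\leq\delta^{-1}\dim_F(\A;L^2);
\]
\item[(iii)] if $Y=L^p$ or $Y=H_0^1$, then {\rm(ii)} also holds with $\A$ in
place of $\A-z_0$.
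\end{itemize}
\end{corollary}

\begin{proof}
By Theorems \ref{thm1} and \ref{thm2}, $S(1)x-S(1)y\in Y$ for all $x,y\in L^2$,
and there is a constant $L$ such that
\[
 \|S(1)x-S(1)y\|_Y\leq L\|x-y\|^\delta\qquad\text{whenever }\|x-y\|\leq1 .
\]
Since $S(1)\A=\A$, it follows that
$\dist_Y(S(t+1)B,\A)\leq L\dist_{L^2}(S(t)B,\A)^\delta$ for large $t$, which
proves (i). The map $x\mapsto S(1)x-z_0$ is continuous from $\A$ into $Y$ and
has image $\A-z_0$. It sends sets of diameter at most $\varepsilon\leq1$ to sets
of diameter at most $L\varepsilon^\delta$, which proves (ii). Finally, a
solution starting in $\A$ stays in $\A$ and lies in $L^p\cap H_0^1$ at almost
every time. So $z_0$ can be chosen in $L^p\cap H_0^1$, and (iii) follows by
translation.
\end{proof}

\end{document}
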